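\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\del}{\backslash}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title[Highly connected matroids in characteristic $p$]{On the Highly Connected Matroids Representable in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $p$, we prove that the highly connected matroids that are representable in characteristic $p$ and omit a fixed line, coline, and free spike are all representable over one finite field. We also obtain, for every finite field, a characteristic-$p$ analogue of Whittle's finiteness theorem for ternary matroids. No announced results are assumed.
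\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our matroid notation is that of Oxley \cite{o11}. We write $\lambda_M(X)=r(X)+r(E-X)-r(M)$ and, as in \cite{cgovz}, call $M$ \emph{vertically $k$-connected} if $\lambda_M(X)<k$ implies that $X$ or $E-X$ is spanning. The truncation of $M$ is $T(M)$. The \emph{free spike} $\Lambda_\ell$ is the self-dual matroid $T(M(K_{2,\ell}))$. For $\ell\geq4$, let $\cE(\ell)$ be the class of matroids with no minor isomorphic to $U_{2,\ell}$ or $T(M(K_\ell))$.

The dyadic, near-regular, and sixth-root-of-unity matroids are defined by matrices over infinite fields, yet all of them are ternary. Whittle \cite{w97} proved that only finitely many classes arise from requiring representability over $\GF(3)$ and over a set of other fields. Clark, Grace, Oxley, and Van Zwam \cite{cgovz} described the highly connected members of these three classes, assuming hypotheses based on announcements of Geelen, Gerards, and Whittle \cite{ggw15}.

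Two general questions lie behind this work. When is a class of matroids that is represented over an infinite field also represented over one finite field? And does Whittle's finiteness persist when $\GF(3)$ is replaced by a larger field? For the first, Geelen, Gerards, and Whittle \cite{ggw13} conjectured that it suffices to exclude as minors a line, a coline, a free spike, and a free swirl. We prove this for highly connected matroids in every positive characteristic. The swirl is not needed.

\begin{theorem}
\label{thm:field}
Let $p$ be a prime and let $\ell\geq4$. There exist $k,n\in\mathbb{Z}_+$ and a finite field $\F$ of characteristic $p$ such that the following hold for every matroid $M$ that is representable over some field of characteristic $p$:
\begin{enumerate}
\item If $M$ is $k$-connected with at least $2k$ elements, then $M$ is $\F$-representable or has a minor isomorphic to $U_{2,\ell}$, $U_{\ell-2,\ell}$, or $\Lambda_\ell$.
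\item If $M$ is vertically $k$-connected with an $M(K_n)$-minor, then $M$ is $\F$-representable or has a minor isomorphic to $U_{2,\ell}$ or $T(M(K_\ell))$.
\end{enumerate}
\end{theorem}

Both minors in (2) are needed. Large cliques with many points placed freely on a triangle, and truncations of large cliques, are representable over every infinite field but not over any one finite field.

Theorem \ref{thm:field} comes from a description of every representation of such a matroid. It says that, apart from boundedly many parameters, the representation is already defined over a small field.

\begin{theorem}
\label{thm:structure}
Let $p$ be a prime and let $\ell\geq4$. There exist $k,n,c\in\mathbb{Z}_+$ and a power $Q$ of $p$ with the following property. Suppose that either
\begin{enumerate}
\item $M$ is $k$-connected with at least $2k$ elements, and $M,M^*\in\cE(\ell)$, or
\item $M$ is vertically $k$-connected with an $M(K_n)$-minor, and $M\in\cE(\ell)$.
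\end{enumerate}
If $A$ represents $M$ over an algebraically closed field of characteristic $p$, then the columns of $A$ can be scaled so that its row space $V$ satisfies
\[V^-\subseteq V\subseteq V^+,\qquad \dim V^+-\dim V^-\leq c,\]
where $V^-$ and $V^+$ are spanned by vectors over $\GF(Q)$.
\end{theorem}

The near-regular matroids $T_r^1$, which appear in \cite[Theorem 1.3]{cgovz}, illustrate this. They are projections of cliques from a free point on a triangle. Here $V^+$ is the row space of the clique, $V^-$ has codimension two in it, and the one parameter is the position of the point.

The second question has a negative answer for $3$-connected matroids, since the quaternary free spikes give infinitely many sets of fields. With high connectivity, the answer is positive in each positive characteristic. In the next theorem, $p$ need not divide $q$.

\begin{theorem}
\label{thm:whittle}
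Let $q$ be a prime power and let $p$ be a prime. There exist $k,n\in\mathbb{Z}_+$ and a finite list of classes of fields with the following property. Let $M$ be a $\GF(q)$-representable matroid that either is $k$-connected with at least $2k$ elements or is vertically $k$-connected with an $M(K_n)$-minor. Then the class of fields of characteristic $p$ over which $M$ is representable is on the list.
\end{theorem}

The closest earlier result is due to Geelen and Kapadia \cite{gk}. They showed that a $3$-connected representable matroid with a large projective geometry minor over $\GF(q)$ is $\GF(q)$-representable or has a $U_{2,q^2+1}$-minor. There the geometry supplies the finite field. The matroids considered here may have no projective plane minor at all. Geelen and Nelson \cite{gn17} described the matroids with a \emph{spanning} clique and no large uniform or projective geometry minor. Most of our work goes into reaching a spanning structure without losing the features of interest.

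Our results have limits. The constants depend on $p$, and the proof uses the Frobenius map, so it does not cover characteristic zero. It also leaves the conjecture open for matroids of low connectivity, and it does not yield explicit lists like those in \cite{cgovz}.

The method is to compare a representation with its image under a power of the Frobenius map, using Lov\'asz's matroid matching theorem. This is modeled on the reduction of path-packing problems to matroid matching \cite{l80,y16}. Section \ref{sec:prelim} contains background, and Section \ref{sec:sites} develops tools for working with a large clique minor. Section \ref{sec:spanning} treats matroids spanned by a complete bipartite graph. Section \ref{sec:distant} shows that two very different representations remain different on a minor of that kind. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}
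\label{sec:prelim}

A \emph{representation} $\sigma$ of $M$ over a field $\K$ is a family $(v_e)_{e\in E}$ of vectors that spans a $\K$-space $U$ and has vector matroid $M$. We write $\sn{A}$ for the span of $\{v_e:e\in A\}$. The \emph{row space} of $\sigma$ is $V=\{(f(v_e))_{e\in E}:f\in U^*\}$. Two representations are \emph{equivalent} if their row spaces differ by a scaling of the coordinates. Field automorphisms are not allowed in this definition. A minor always comes with its deleted and contracted sets, so it inherits a representation from $\sigma$.

The \emph{cross ratios} of $\sigma$ are those of its $U_{2,4}$-minors. Up to sign, each is a quotient of products of maximal subdeterminants. The next lemma is well known; see \cite{bl,pvz}.

\begin{lemma}
\label{lem:cross}
Two representations that are equivalent on every $U_{2,4}$-minor are equivalent. A representation whose cross ratios lie in a subfield is equivalent to a representation over that subfield.
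\end{lemma}

\begin{lemma}
\label{lem:basepoint}
Two inequivalent representations of a connected matroid are inequivalent on a $U_{2,4}$-minor containing any prescribed element $e$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal connected minor containing $e$ on which they are inequivalent, and let $N_0$ be a $U_{2,4}$-minor of $N$ on which they are inequivalent. Suppose $f\in E(N)-(E(N_0)\cup e)$. By duality, we may assume that $N_0$ is a minor of $N\del f$. By minimality, $N\del f$ is disconnected, so $N/f$ is connected. The component of $N\del f$ containing $N_0$ does not span $f$, so it is also a restriction of $N/f$. This contradicts minimality.

Thus $E(N)=E(N_0)\cup e$, and we may assume that $N$ has rank $2$. The positions of the points on this line are determined by the cross ratios involving $e$, and the result follows.
\end{proof}

Let $\sigma=(v_e)$ and $\sigma'=(v'_e)$ be representations of $M$ in spaces $U$ and $U'$, with row spaces $V$ and $V'$. Spans in $U'$ are written $\sn{A}'$. For $A\subseteq E$ and a \emph{scaling} $\Delta\in(\K^\times)^A$, let $\Theta_\Delta(A)$ be the subspace of $U\oplus U'$ spanned by the vectors $(v_e,\Delta_ev'_e)$ with $e\in A$. For a scaling $\Delta$ of $E$, put
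\[d_\Delta(M)=\dim\Theta_\Delta(E)-r(M)=\dim(V+V'\Delta)-r(M)=r(M)-\dim(V\cap V'\Delta).\]
The \emph{distance} between the two representations is $d(M)=\min_\Delta d_\Delta(M)$. It is $0$ exactly when they are equivalent. For a minor $N$, the numbers $d_\Delta(N)$ and $d(N)$ refer to the inherited representations.

\begin{lemma}
\label{lem:distance}
Let $P\subseteq E$ and $e\in E$, and let $N$ be a minor of $M$ with ground set $E-P$.
\begin{itemize}
\item[(i)] $d_\Delta(N)\leq d_\Delta(M)$, and $d_\Delta$ is additive over direct sums.
\item[(ii)] $d(M)\leq d(M/P)+r(P)$ and $d(M)\leq d(M\del e)+1$.
\item[(iii)] $|d(N)-d(M\del P)|\leq\lambda_M(P)$.
\item[(iv)] If $M$ is the parallel connection of $M_1$ and $M_2$, and $d(M_2)=0$, then $d(M)=d(M_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), use the formula involving $V+V'\Delta$ for deletions and the one involving $V\cap V'\Delta$ for contractions. In each representation, the row space of $N$ has codimension at most $\lambda_M(P)$ in that of $M\del P$, so the same two formulas give (iii). For (iv), extend a scaling of $M_1$ by one that makes the representations of $M_2$ agree and has the same value at the basepoint.
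\end{proof}

With $P$ and $N$ as in this lemma and $S\subseteq E-P$, rank calculations give
\begin{equation}
\label{eq:lambda}
\lambda_M(S\cup P)\leq\lambda_{M\del P}(S)+\lambda_M(P)\leq\lambda_N(S)+2\lambda_M(P).
\end{equation}
For disjoint sets $A$ and $B$, let $\kappa_M(A,B)=\min\{\lambda_M(S):A\subseteq S\subseteq E-B\}$. We use the following three published results.

\begin{theorem}[{Tutte's Linking Theorem; see \cite{ggw07} or \cite[Section 8.5]{o11}}]
\label{thm:tutte}
For disjoint $A,B\subseteq E(M)$, there is a minor $N$ on $A\cup B$ with $N|A=M|A$, $N|B=M|B$, and $\lambda_N(A)=\kappa_M(A,B)$.
\end{theorem}

\begin{theorem}[{Lov\'asz \cite{l80a}; see \cite[Section 43.2]{s03}}]
\label{thm:lovasz}
Let pairs of vectors in a finite-dimensional space be indexed by a finite set $E$. The largest size of a set $J\subseteq E$ whose $2|J|$ vectors are linearly independent is the minimum of $\dim W+\sum_i\lfloor q_i/2\rfloor$. The minimum is over all subspaces $W$ and partitions $(E_i)$ of $E$, and $q_i$ is the dimension modulo $W$ of the span of the pairs indexed by $E_i$.
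\end{theorem}

\begin{theorem}[Kung \cite{k93}; Geelen and Whittle \cite{gw03}]
\label{thm:density}
A simple rank-$r$ matroid with no $U_{2,\ell}$-minor has at most $\ell^r$ elements. If it also has no $M(K_n)$-minor, then it has at most $cr$ elements, where $c$ depends only on $\ell$ and $n$.
\end{theorem}

Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{dhkmu} found clique minors over finite fields by combining Theorem \ref{thm:density} with Haussler's packing lemma \cite{h95}. We need a version for infinite fields. We obtain it by following their idea and adapting Chazelle's proof of the packing lemma (see \cite[Section 5.3]{m99}).

\begin{lemma}
\label{lem:girth}
For all $\ell$ and $n$, there exists $g$ with the following property. Let $M$ be a nonempty representable matroid with no $U_{2,\ell}$- or $U_{\ell-2,\ell}$-minor, all of whose circuits and cocircuits have at least $g$ elements. Then $M$ or $M^*$ has an $M(K_n)$-minor.
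\end{lemma}

\begin{proof}
We begin with a count. Let $S$ be a set of vectors in which each coordinate takes fewer than $\ell$ values, and suppose that no $h$ coordinates carry $2^h$ distinct restrictions. Call two vectors \emph{adjacent} if they differ in exactly one coordinate. We claim that the number $e(S)$ of adjacent pairs is at most $D_h|S|$, where $D_0=0$ and $D_h=\ell D_{h-1}+\ell^2$. Use induction on the number of coordinates. Delete one coordinate, let $S'$ be the image of $S$, and let $S''$ consist of the members of $S'$ with at least two preimages. Then $S''$ satisfies the hypothesis with $h-1$ in place of $h$. Since $|S'|+|S''|\leq|S|$, we have
\[e(S)\leq e(S')+\ell e(S'')+\ell^2|S''|\leq D_h|S|.\]

Suppose the lemma fails, with $g$ large. By Theorem \ref{thm:density}, simple minors of $M$ and $M^*$ of rank $j$ have at most $cj$ elements. Fix $h$ with $2^h>c(h+1)$. Represent $M$ by $[I_r|A]$, where $r\geq g-1$. The matrix $A$ has at least $r/c$ columns, and each nontrivial linear combination of at most two of them has at least $g-2$ nonzero entries.

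Let $m=\lfloor r/(8c^2)\rfloor$. A random choice shows that there is a set $R_0$ of $m$ rows on which at least three quarters of the columns are nonzero. Keep only these columns, say $N$ of them, and scale each so that its first nonzero entry in $R_0$ is $1$. For a set $R$ of other rows, group the columns into \emph{$R$-classes} according to their entries in $R_0\cup R$. Distinct classes are distinct points of a contraction of $M$. Hence, if $|R|=m$, there are at most $2cm\leq N/3$ classes. Similarly, any set of columns that agree on $R_0$ satisfies the hypothesis of the count above.

For a row $i\notin R_0\cup R$, let $\mu(R,i)$ be the least number of columns whose removal makes row $i$ constant on every $R$-class. Any two columns differ in at least $g-2$ rows, so a class $P$ contributes at least $(g-2)(|P|-1)/2$ to $\sum_i\mu(R,i)$. Thus the average of $\mu(R,i)$, over all $i$ and all $R$ of size $m$, is at least $(g-2)N/(3r)$.

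Now let $|R'|=m+1$. Call two $R'$-classes adjacent if they agree on $R_0$ and differ in exactly one row of $R'$. By the count, the classes can be ordered so that each has at most $2D_h$ later neighbors. For $i\in R'$, the $R'$-classes inside an $(R'-i)$-class are pairwise adjacent; remove all but the last. Each column is removed for at most $2D_h$ choices of $i$. So the same average is at most $2D_hN/(m+1)\leq16c^2D_hN/r$. This bounds $g$, a contradiction.
\end{proof}

\section{Sites}
\label{sec:sites}

In this section, we show how to keep a prescribed set well connected to a large complete bipartite graph while taking minors. All matroids here are represented over a field.

A \emph{biclique} is the cycle matroid of a graph $K_{a,b}$, and its \emph{order} is $\min(a,b)$. A \emph{sub-biclique} comes from a complete bipartite subgraph. Every representation of a biclique is equivalent to the \emph{standard} one. In it, the space consists of the vectors indexed by vertices whose entries sum to zero, and the edge $uv$ is the vector $u-v$.

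Let $B$ be a biclique of order $n$. Its graph is $n$-connected, so
\begin{equation}
\label{eq:biclique}
\text{if $\lambda_B(A)\leq n-2$, then $A$ or its complement spans $B$.}
\end{equation}
In particular, cocircuits of $B$ have rank at least $n-1$. A set of edges of rank $j$ is covered by $j$ vertices, so it avoids a sub-biclique of order $n-j$.

A \emph{site} of order $n$ in a matroid $N$ is a pair $(C,X)$ of disjoint sets such that $C$ is independent and $(N/C)|X$ is a biclique of order $n$. A \emph{sub-site} is a site $(C',X')$ in which $C'\subseteq C$ and $X'$ is a sub-biclique of $X$.

\begin{lemma}
\label{lem:lift}
For all $\ell,m,t$, there exists $n$ with the following property. Let $(C,X)$ be a site of order $n$ in a matroid $N$ with no $U_{2,\ell}$-minor. If $C'\subseteq C$ and $r_{N/C'}(X)\leq r_{N/C}(X)+t$, then there is a sub-site $(C',X')$ of order $m$.
\end{lemma}

\begin{proof}
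The span of $X$ in $N/C'$ maps onto the standard representation with a kernel $G$ of dimension at most $t$. Scale the vector $x_{uv}$ of each edge so that it maps to $u-v$. Fix an edge $u_0v_0$. For $u\neq u_0$ and $v\neq v_0$, we have
\[g_{uv}:=x_{uv}-x_{uv_0}+x_{u_0v_0}-x_{u_0v}\in G.\]
Contract the edges adjacent to $u_0v_0$. Then $x_{uv}$ becomes $g_{uv}-x_{u_0v_0}$, so distinct values of $g_{uv}$ give distinct points in a space of dimension at most $t+1$. By Theorem \ref{thm:density}, there are at most $\ell^{t+1}$ values. By the bipartite Ramsey theorem, $g_{uv}$ is constant on a sub-biclique $X'$ of order $m$. Every $4$-cycle of $X'$ is then dependent in $N/C'$, so $(N/C')|X'$ is a biclique.
\end{proof}

\begin{lemma}
\label{lem:project}
Let a biclique $X$ of order $n$ be represented in $U$, and let $H$ be a subspace with $\dim(H\cap\sn{X})=j<n$. There are $j$ vertices whose deletion leaves a sub-biclique that, in $U/H$, is still a biclique and spans the image of $\sn{X}$.
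\end{lemma}

\begin{proof}
In the standard representation, choose $j$ coordinates onto which $H\cap\sn{X}$ projects bijectively. The vectors vanishing on them form a complement of $H\cap\sn{X}$ in $\sn{X}$.
\end{proof}

Let $(v^1_e),\ldots,(v^s_e)$ be representations of $N$. Their \emph{joint lift} is the matroid represented by the vectors $w_e=(v_e^1,\ldots,v_e^s)$. Its \emph{kernels} are the kernels $H_1,\ldots,H_s$ of the $s$ projections from the span of the vectors $w_e$. Note that $\bigcap_iH_i=0$.

A \emph{$t$-lift} of $N$ is a matroid $L$ obtained from a joint lift by adding a set $\Gamma$ of at most $t$ new elements. These must lie in the span of the vectors $w_e$, and $\sn{\Gamma}$ must contain every kernel. Taking $s=1$ and $\Gamma=\emptyset$ shows that $N$ is a $t$-lift of itself. If $J\subseteq E(N)$ is skew to $\Gamma$ in $L$, then $\bigcap_i(H_i+\sn{J})=\sn{J}$. In that case, $L/J\del\Gamma$ is the joint lift of the inherited representations of $N/J$, and the quotient map takes $\sum_iH_i$ isomorphically to the sum of its kernels.

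\begin{lemma}
\label{lem:fourcycles}
Let $X$ be a biclique of order at least $4t+2$, and let $L$ be a joint lift of $X$ with $r(L)\leq r(X)+t$. Write $w_e=(\mu_e^1(u-v),\ldots,\mu_e^s(u-v))$ for $e=uv$. After at most $4t$ vertices are deleted, the tuples $(\mu_e^1,\ldots,\mu_e^s)$ are proportional. Hence the remaining edges form a biclique in $L$.
\end{lemma}

\begin{proof}
A $4$-cycle is dependent in $L$ exactly when its four tuples are proportional. Vertex-disjoint $4$-cycles form a direct sum in $L$, so at most $t$ of them are independent. Delete the vertices of a maximal such family.
\end{proof}

Let $(C,X)$ be a site of order $n>4t+1$ in $N$, let $B=(N/C)|X$, and let $L$ be a $t$-lift of $N$. Call a set $S$ \emph{small} if $X-S$ spans $B$. For $C'\subseteq C$ and $S\subseteq E(L/C')$, we have $\lambda_B(S\cap X)\leq\lambda_{L/C'}(S)+t$. By \eqref{eq:biclique}, if $\lambda_{L/C'}(S)\leq2t$, then $S$ or its complement is small. If $S$ is small, then $r_B(S\cap X)\leq\lambda_{L/C'}(S)+t$. It follows that the union of two small sets with $\lambda_{L/C'}\leq t$ is small.

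For a small set $A$, let $\rho(A)$ be the minimum of $\lambda_L(S)$ over the small sets $S\supseteq A$. The function $\rho$ is monotone, and it is submodular on the subsets of any small set with $\lambda_L\leq t$. A small set $Y$ is \emph{tight} if $\lambda_L(Y)=\rho(Y)\leq t$. Every small set $A$ with $\rho(A)\leq t$ lies in a tight set. The next lemma uses closure in a tangle, in the manner of \cite{ggw09,gn15}.

\begin{lemma}
\label{lem:keep}
For all $\ell,t$ and $m>t$, there exists $n$ with the following property. Let $N$ have no $U_{2,\ell}$-minor, let $(C,X)$ be a site of order $n$ in $N$, and let $L$ be a $t$-lift of $N$. If $Y\supseteq\Gamma$ is tight, then $(C,X)$ has a sub-site $(C',X')$ of order $m$ that avoids $Y$ and is also a site of $L$. Moreover, $C'$ is skew to $Y$ in $L$, and
\[\kappa_{L/C''}(Y,X'')=\lambda_L(Y)\]
for every $C''\subseteq C'$ and every sub-biclique $X''$ of $X'$ of order greater than $t$.
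\end{lemma}

\begin{proof}
Let $\gamma=\lambda_L(Y)$. Choose a maximal $C'\subseteq C-Y$ such that every small set $S\supseteq Y$ in $L/C'$ has $\lambda_{L/C'}(S)\geq\gamma$. Taking $S=Y$ shows that $C'$ is skew to $Y$. By submodularity, there is a unique maximal small set $Y^*\supseteq Y$ with $\lambda_{L/C'}(Y^*)=\gamma$.

Let $e\in C-C'-Y$. By the choice of $C'$, some small set $S\supseteq Y$ has $\lambda_{L/(C'\cup e)}(S)<\gamma$. Then $\lambda_{L/C'}(S\cup e)\leq\gamma$, so $e\in Y^*$. Thus $C-C'\subseteq Y^*$.

The set $Y^*$ avoids a sub-biclique $X_1$ of order $n-2t$, and
\[r_{N/C'}(X_1)\leq r_{L/C'}(X_1)\leq r_{L/C}(X_1)+\gamma\leq r_B(X_1)+2t.\]
Lemma \ref{lem:lift} gives a large sub-biclique of $X_1$ that is a biclique in $N/C'$. As $C'$ is skew to $\Gamma$, Lemma \ref{lem:fourcycles} then gives a sub-biclique $X'$ of order $m$ that is also a biclique in $L/C'$.

Finally, suppose $S\supseteq Y$ avoids $X''$ and $\lambda_{L/C'}(S)<\gamma$. Then $S$ is not small, so its complement is small, and $r_B(X'')<2t$. This is impossible. Hence $\kappa_{L/C'}(Y,X'')=\gamma$, and the same holds for every $C''\subseteq C'$.
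\end{proof}

\begin{lemma}
\label{lem:link}
Let $(C,X)$ be a site of $L$, and let $Y$ be a set avoiding $C\cup X$ with $\kappa_{L/C}(Y,X)=\lambda_L(Y)$. There is an independent set $J$ with $C\subseteq J\subseteq E(L)-(X\cup Y)$ such that $J$ is skew to $Y$ and, in $L/J$, the set $X$ is a biclique that spans $E(L)-(Y\cup J)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:tutte} to $L/C$. It gives an independent set $J_0\supseteq C$, skew to $Y$, such that in $L/J_0$ the set $X$ is a biclique and $\sn{X}$ contains $\sn{Y}\cap\sn{E(L)-Y}$. Add to $J_0$ a basis of $E(L)-Y$ modulo $X\cup J_0$.
\end{proof}

\section{Spanning Bicliques}
\label{sec:spanning}

In this section, we study the members of $\cE(\ell)$ that have a biclique as a spanning restriction. Fix $p$, $\ell$, and an algebraically closed field $\K$ of characteristic $p$. Choose a power $Q$ of $p$ such that $\K_0=\GF(Q)$ contains every element of multiplicative order at most $\ell$. Let $\phi$ be the automorphism $x\mapsto x^Q$ of $\K$, whose fixed field is $\K_0$. A quantity is \emph{bounded} if it is at most a function of $p$, $\ell$, and the parameters named in the lemma at hand.

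We put the spanning biclique in standard form, so that each element $e$ is a vector $x_e$ indexed by the vertices. For a set $P$ of vertices, $x(P)$ is the sum of the entries of $x$ on $P$. Suppose the vertices are partitioned into classes, each meeting both sides of the graph. Contracting the edges inside the classes replaces $x$ by its vector of sums over the classes.

\begin{lemma}
\label{lem:entries}
Let $N\in\cE(\ell)$ be represented over $\K$ and have a spanning biclique of order at least $\ell+16$. The vectors $x_e$ can be scaled so that all of their entries lie in a set $\Omega$ of bounded size.
\end{lemma}

\begin{proof}
We first show that the entries of a single vector $x=x_e$ span a space of dimension at most $3\ell$ over $\GF(p)$. Suppose not. Greedily choose $\ell-1$ disjoint edges $uv$ whose sums $x(u)+x(v)$ are independent over $\GF(p)$. This is possible because, if the process stopped early, then the entries at the unused vertices would span at most one dimension modulo the chosen sums. Take these edges as classes, and put all other vertices in one more class. We obtain $M(K_\ell)$ together with a vector that has no zero sum over a nonempty proper set of classes. This vector is freely placed, so contracting it gives $T(M(K_\ell))$, a contradiction.

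Now assign each vertex independently and uniformly to one of three classes $P_1,P_2,P_3$. The partition is \emph{good} if each class meets both sides. It fails to be good with probability at most $6(2/3)^{16}<1/90$. A good partition gives a rank-$2$ contraction of $N$, which has fewer than $\ell$ points.

Choose elements $e_1,e_2,\ldots$ for as long as possible so that, with probability at least $1/10$, the partition is good and $e_j$ is a nonloop parallel to no earlier $e_i$. By counting the expected number of points, at most $10\ell$ elements are chosen. By the first paragraph, the pairs $(x_{e_j}(P_1),x_{e_j}(P_2))$ that can occur lie in a bounded family $\mathcal{L}$ of lines through the origin of $\K^2$.

Let $x=x_e$ be any element, and let $u$ and $v$ be distinct vertices. With probability greater than $8/9$, the pair $(x(P_1),x(P_2))$ lies on a line of $\mathcal{L}$. So there is an assignment of the other vertices for which this holds in all nine placements of $u$ and $v$. Let $\epsilon_1=(1,0)$, $\epsilon_2=(0,1)$, and $\epsilon_3=0$. Then, for some $z\in\K^2$ and lines $L_{ij}\in\mathcal{L}$,
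\[z+x(u)\epsilon_i+x(v)\epsilon_j\in L_{ij}\qquad(1\leq i,j\leq3).\]
Suppose $(z',x'(u),x'(v))$ satisfies the same nine conditions, and let $f_{ij}$ be the determinant of the two resulting vectors in $L_{ij}$. Then
\[x(u)x'(v)-x(v)x'(u)=f_{12}-f_{13}-f_{32}+f_{33}=0.\]
Thus the nine lines determine the ratio of $x(u)$ to $x(v)$, and only boundedly many ratios occur. Scale each nonzero vector so that one of its entries is $1$.
\end{proof}

\begin{lemma}
\label{lem:gadgets}
There are bounded integers $a$ and $m$ with the following property. If $N\in\cE(\ell)$ is represented over $\K$ and has a spanning biclique of order at least $m$, then there are no $a$ elements $e$ for which the $2a$ vectors $x_e,\phi(x_e)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose there are such elements, with $a$ and $m$ large. Scale as in Lemma \ref{lem:entries}. We construct a long sequence of vectors $x_1,x_2,\ldots$ of elements, with vertices $u_j,u_j',v_j,v_j'$ that are not used for any other index, such that
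\begin{itemize}
\item $x_i(u_j)=x_i(u_j')$ and $x_i(v_j)=x_i(v_j')$ for all $i<j$, and
\item $x_j(u_j)-x_j(u_j')$ and $x_j(v_j)-x_j(v_j')$ are nonzero and their ratio is not in $\K_0$.
\end{itemize}
At step $j$, partition the vertices according to their entries in $x_1,\ldots,x_{j-1}$, making each used vertex a class by itself. Let $G$ be the space of vectors that are constant on each class. Its dimension is bounded in terms of $j$. If no choice is possible, then each $x_e$ is the sum of a member of $G$ and a multiple of a vector over $\K_0$. Then $\phi(x_e)\in\sn{x_e}+G$, so the $2a$ vectors span at most $a+\dim G$ dimensions. This is a contradiction when $a>\dim G$.

By Ramsey's theorem, we may pass to a long subsequence with the following uniformity. For each of the four symbols $w\in\{u,u',v,v'\}$, the entry $x_i(w_j)$ depends only on whether $i<j$, $i=j$, or $i>j$. Also, the coincidences among $u_j,u_j',v_j,v_j'$ do not depend on $j$. Let $\beta_w=x_i(w_i)-x_i(w_j)$, where $i<j$. Then $(\beta_u-\beta_{u'})/(\beta_v-\beta_{v'})\notin\K_0$. So there are symbols $w$ and $w'$ such that $\beta_w$ and $\beta_{w'}$ are nonzero and $\gamma=-\beta_{w'}/\beta_w\notin\K_0$. In particular, $w_j\neq w'_j$.

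Split the sequence into $\binom{\ell+1}{2}$ blocks of $p$ consecutive indices. For a block $b$, let $z_b$ be its first vector, and put $P_b=\{w_j:j\in b\}$ and $P'_b=\{w'_j:j\in b\}$. Since $p=0$ in $\K$, we have $z_b(P_b)=\beta_w$ and $z_b(P'_b)=\beta_{w'}$, and $z_b$ sums to zero on the sets of every other block.

Take a directed graph consisting of internally disjoint paths of lengths $1,\ldots,\ell$ from a node $y$ to a node $y'$, and identify its arcs with the blocks. We form one class of vertices for each node. Put $P_b$ in the class of the tail of $b$ and $P_b'$ in the class of its head. To make each class meet both sides, add to it $p$ new vertices from each side, chosen so that each $z_b$ is constant on both groups of $p$. Such vertices exist because $m$ is large and $\Omega$ is bounded. They do not change any sums. All remaining vertices form one further class, whose coordinate we may ignore because the entries of each vector sum to zero.

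After contraction, $z_b$ is a multiple of $(\text{tail})-\gamma(\text{head})$. Contract all but the first arc of each path. This leaves the points $y-\gamma^iy'$ for $1\leq i\leq\ell$. As $\gamma\notin\K_0$, they are distinct, so $N$ has a $U_{2,\ell}$-minor, a contradiction.
\end{proof}

For a subspace $V$ of $\K^E$, define
\[V_s^+=\sum_{j=0}^s\phi^j(V),\qquad V_s^-=\bigcap_{j=0}^s\phi^j(V),\qquad \delta_s(V)=\dim V_s^+-\dim V_s^-.\]
The joint lift of the representations with row spaces $V,\phi(V),\ldots,\phi^s(V)$ has row space $V_s^+$. Its kernels are the annihilators of the spaces $\phi^j(V)$, so $\delta_s(V)$ is the dimension of the sum of its kernels.

\begin{lemma}
\label{lem:orbit}
For all $t$ and $b$, there is a bounded integer $c$ with the following property. Let $N\in\cE(\ell)$ have a spanning biclique of order at least $\ell+4t+16$. Let $V$ be the row space of a representation of $N$ over $\K$ with $\dim(V+\phi(V))\leq r(N)+t$. Then $N$ has a flat $F$ of rank at most $5t$ such that $\delta_s(V|E')\leq c$ for every $s$ and every $E'\subseteq E(N)$ with $|E'\cap F|\leq b$.
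\end{lemma}

\begin{proof}
By Lemma \ref{lem:entries}, $V$ is the row space of a matrix with columns $y_e=\mu_ex_e$, where $x_e$ has entries in $\Omega$. By Lemma \ref{lem:fourcycles}, $\phi(y_e)$ is a fixed multiple of $y_e$ on the edges that remain after at most $4t$ vertices are deleted. Multiplying the whole matrix by a scalar, we may assume that $\phi(y_e)=y_e$ on these edges. They span at least $r(N)-4t$ dimensions, while all the pairs $(y_e,\phi(y_e))$ span at most $r(N)+t$. Hence the vectors $y_e-\phi(y_e)$ span a space $G$ of dimension at most $5t$. Let $F=\{e:y_e\in G\}$.

Choose a basis $g_1,\ldots,g_j$ of $G$ from the vectors $y_e-\phi(y_e)$. Their entries form a set of bounded size. If $e\notin F$, there are $j+1$ coordinates on which the functional $f(z)=\det[g_1,\ldots,g_j,z]$ is nonzero at $x_e$. Since $f$ vanishes on $G$, we have $\mu_ef(x_e)=\mu_e^Qf(\phi(x_e))$. Only boundedly many values of these determinants are possible, so $\mu_e$ takes boundedly many values outside $F$.

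It follows that the matrix $A=(y_e)_{e\in E'}$ has boundedly many distinct entries. Write $A=\sum_{i=1}^h\theta_iA_i$, where $h$ is bounded, $\theta_1=1$, the $\theta_i$ are independent over $\K_0$, and the $A_i$ are matrices over $\K_0$. The matrix
\[\phi^j(A)-A=\sum_{i=2}^h(\phi^j(\theta_i)-\theta_i)A_i\]
has rank at most $5tj$. The Moore matrix $(\phi^j(\theta_i))_{0\leq j<h,\,1\leq i\leq h}$ is nonsingular. Hence each $A_i$ with $i\geq2$ is a linear combination of these differences for $j<h$, and so it has rank at most $5th^2$.

The row space of every $\phi^j(A)$ is contained in the sum of the row spaces of the $A_i$. It contains $uA_1$ whenever $uA_i=0$ for all $i\geq2$. Therefore $\delta_s(V|E')\leq10th^3$.
\end{proof}

\section{Distant Representations}
\label{sec:distant}

Throughout this section, $\sigma$ and $\sigma'$ are two representations of a matroid over the same field, which is arbitrary. Our goal is the following.

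\begin{theorem}
\label{thm:distant}
For all positive integers $\ell,a,m$, there exist $k$ and $n$ with the following property. Let $M$ be vertically $k$-connected, with a site of order $n$ and no $U_{2,\ell}$-minor, and suppose that $d(M)\geq60a$. Then $M$ has a minor consisting of a spanning biclique of order at least $m$ and $a$ further elements such that, when both representations are put in standard form on the biclique, the $2a$ vectors representing these elements are linearly independent.
\end{theorem}

For a set $A$, let $\Pi(A)=\sn{A}\oplus\sn{A}'\subseteq U\oplus U'$. Let $O\subseteq E$, and let $\Delta$ be a scaling of $O$. A \emph{matching} is an independent set $J\subseteq E-O$ with $\Pi(J)\cap\Theta_\Delta(O)=0$. Define
\[\alpha(O,\Delta)=\max\{|J|:J\text{ is a matching}\}+\dim\Theta_\Delta(O)-r(M).\]
If $X$ is a biclique restriction, then there is a scaling $\Delta$ of $X$, unique up to a constant factor, for which $\Theta_\Delta(X)$ is the graph of an isomorphism $\sn{X}\to\sn{X}'$. We write $\alpha(X)$ for the corresponding value of $\alpha(X,\Delta)$.

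\begin{lemma}
\label{lem:extract}
If a minor of $M$ has a biclique restriction $X$ of order at least $m$ with $\alpha(X)\geq a$, then the conclusion of Theorem \ref{thm:distant} holds.
\end{lemma}

\begin{proof}
Work in this minor. Take a maximum matching $J$, and contract a maximal subset $J'$ of $J$ that is skew to $X$. Then $|J-J'|\geq a$, and $X$ spans $J-J'$ in the contraction. A linear dependence among the two sets of vectors representing $J-J'$ would give a nonzero vector in $\Pi(J)\cap\Theta_\Delta(X)$.
\end{proof}

The next lemma describes the structure when $\alpha$ is small. We write $x^+=\max(x,0)$ and $E_I=\bigcup_{i\in I}E_i$.

\begin{lemma}
\label{lem:cover}
Suppose $\alpha(O,\Delta)\leq a$. There are a partition $(E_i)$ of $E-O$ and integers $k_i$ such that the following hold:
\begin{itemize}
\item[(i)] Every basis $B$ satisfies $\sum_is_i(B)\leq a$, where
\[s_i(B)=(k_i-|B\cap E_i|)^++(|B\cap E_i|-k_i-1)^+.\]
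\item[(ii)] For each independent set $C\subseteq E-O$, there are a set $I$ of indices and a set $S\subseteq E-(O\cup C\cup E_I)$ with two properties. For every basis $B\supseteq C$, the set $B-C$ meets all but at most $a$ of the parts $E_i$ with $i\in I$. Also, $N=M/C\del(E_I-C)$ satisfies $\lambda_N(S)\leq2a$ and $d(N\del S)\leq a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=r(M)$. Apply Theorem \ref{thm:lovasz} to the pairs $(v_e,0),(0,v'_e)$, for $e\in E-O$, modulo $\Theta_\Delta(O)$. We obtain a subspace $W\supseteq\Theta_\Delta(O)$ and a partition with
\[\dim W+\sum_ik_i\leq r+a.\]
Here $k_i=\lfloor q_i/2\rfloor$, and $q_i$ is the dimension of $\Pi(E_i)$ modulo $W$. For this proof, regard each element of $O$ as a further part. Such a part has $q_i\leq1$ and $k_i=0$.

Let $B$ be a basis, let $b_i=|B\cap E_i|$, and let $p_i$ be the dimension of $\Pi(B\cap E_i)$ modulo $W$. Since $\Pi(B)=U\oplus U'$,
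\begin{equation}
\label{eq:count}
\sum_ip_i\geq2r-\dim W\geq\sum_i(b_i+k_i)-a.
\end{equation}
Also $p_i\leq\min(2b_i,2k_i+1)=b_i+k_i-s_i(B)$. This proves (i).

For (ii), let $I$ be the set of indices $i$ for which $\Pi(E_i)$ has dimension at least $2$ modulo $W+\Pi(C)$. If $i\in I$ and $B\cap E_i\subseteq C$, then $p_i\leq q_i-2\leq2k_i-1$. Together with $p_i\leq2b_i$, this gives $p_i<b_i+k_i$. By \eqref{eq:count}, there are at most $a$ such indices.

Let $R=E(N)$, and let $x$ be the dimension of $\Pi(R)$ modulo $W+\Pi(C)$. Choose $B\supseteq C$ so that $B\cap R$ is a basis of $N$. For $i\notin I$, the space $\Pi(C\cap E_i)$ has dimension at most $|C\cap E_i|+k_i$ modulo $W$. Therefore
\[2r-\dim W\leq\sum_{i\in I}(b_i+k_i)+\sum_{i\notin I}(|C\cap E_i|+k_i)+x=\sum_i(b_i+k_i)-r(N)+x.\]
By \eqref{eq:count}, $x\geq r(N)-a$. From now on, we work modulo $\Pi(C)$. We have shown that $W_0=W\cap\Pi(R)$ has dimension at most $r(N)+a$.

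For each nonloop $e$ of $N$, the space $W_0$ contains a nonzero vector $(\beta v_e,\beta'v'_e)$, since $e\notin E_I$. Let $R_0$ consist of the loops and the elements for which we can take $\beta\beta'\neq0$. Then $O\subseteq R_0$. Partition $R-R_0$ into $R_1$ and $R_2$ so that $W_0\supseteq\sn{R_1}\oplus\sn{R_2}'$, and let $S=R_1\cup R_2$.

The projection of $W_0$ to the second summand has a kernel containing $\sn{R_1}$ and an image containing $\sn{R-R_1}'$. Hence $\lambda_N(R_1)\leq a$. Similarly $\lambda_N(R_2)\leq a$, so $\lambda_N(S)\leq2a$. Finally, $W_0$ contains $\Theta_{\Delta'}(R_0)$ for some scaling $\Delta'$. Modulo $\Pi(R_0)$, it has dimension at least
\[r_{N/R_0}(R_1)+r_{N/R_0}(R_2)\geq r(N)-r_N(R_0).\]
Thus $\dim\Theta_{\Delta'}(R_0)\leq r_N(R_0)+a$, as required.
\end{proof}

The proof of Theorem \ref{thm:distant} applies this lemma twice. The first application either finishes the proof or locates many discrepancies between $\sigma$ and $\sigma'$, hidden behind $2$-separations of a minor. The second uses the connectivity of $M$ to expose them.

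\begin{proof}[Proof of Theorem \ref{thm:distant}]
Put $h=16a$, $D=30a$, and $t=2D+2$, and let $k>t$. Let $(C,X)$ be the given site, with biclique $B$. We shall pass to sub-sites a fixed number of times. A site is \emph{large} if its order tends to infinity with $n$. By Lemma \ref{lem:extract}, it suffices to find a minor with a large biclique restriction on which $\alpha\geq a$.

\medskip
\noindent\emph{Step 1: a minor on which the representations nearly agree.}
Pass from $M$ to $B$ one element at a time, contracting the elements of $C$ and deleting the other elements outside $X$. For each minor $N$ in this sequence, let
\[\nu(N)=\min\{\lambda_N(S)+d(N\del S):S\text{ is small}\}.\]
Then $\nu(B)=0$. Each step lowers $\nu$ by at most $2$, since the removed element can be added to $S$.

If $S$ is small and $\lambda_M(S)\leq t$, then $E-S$ has large rank. Vertical connectivity then gives
\begin{equation}
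\label{eq:spanned}
r_M(S)=\lambda_M(S).
\end{equation}
For such a set, Lemma \ref{lem:distance} gives $d(M)\leq d(M\del S)+2\lambda_M(S)$. Since $d(M)\geq2D$, we deduce that $\nu(M)\geq D$. So the sequence contains a minor $N$ with $D\leq\nu(N)\leq D+1$. Let $C_0\subseteq C$ be the set contracted to obtain $N$. Choose a small set $S$ and a scaling $\Delta$ of $E(N)-S$ that attain $\nu(N)$. By Lemma \ref{lem:lift}, $(C-C_0,X)$ has a large sub-site that avoids $S$.

Let $w_e=(v_e,\Delta_ev'_e)$ for $e\in E(N)-S$, and let $\pi$ and $\pi'$ be the two projections. Inside the span of these vectors, the subspaces $\{w:\pi(w)\in\sn{S}\}$ and $\{w:\pi'(w)\in\sn{S}'\}$ both have dimension $\nu(N)$. Let $\Gamma$ be a basis of their sum. The vectors $w_e$, together with $\Gamma$, represent a $t$-lift $L$ of $N\del S$.

Choose a tight set $Y^+\supseteq\Gamma$ in $L$, and let $(C',X')$ be a large sub-site given by Lemma \ref{lem:keep}. Put $O=E(L)-Y^+$ and $Y=E(N)-O$. By the choice of $\Gamma$, for every $w$ in the space of $L$,
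\begin{equation}
\label{eq:guts}
\text{if $\pi(w)\in\sn{Y}$ or $\pi'(w)\in\sn{Y}'$, then $w\in\sn{Y^+}_L$.}
\end{equation}
In particular, $\lambda_N(Y)\leq t$, and $C'$ is skew to $Y$ in $N$.

\medskip
\noindent\emph{Step 2: the case in which $\alpha(O,\Delta)\geq a$ in $N$.}
Let $J_0\subseteq Y$ be a maximum matching. Take $J\supseteq C'$ from Lemma \ref{lem:link}, applied to $L$ and $Y^+$, and let $T$ be a spanning tree of $X'$. Then $J\cup T$ is a basis of $L|O$, so $|J|+|T|=\dim\Theta_\Delta(O)$. Suppose that
\[(u,u')+(\pi(c_1),\pi'(c_2))+z=0,\]
where $(u,u')\in\Pi(J_0)$, $c_1,c_2\in\sn{J}_L$, and $z\in\sn{T}_L$. By \eqref{eq:guts}, both $c_1+z$ and $c_2+z$ lie in $\sn{Y^+}_L$. As $J$ is skew to $Y^+$, we have $c_1=c_2$. Then $(u,u')=-(c_1+z)\in\Theta_\Delta(O)$, so $(u,u')=0$. It follows that $c_1=z=0$.

Thus $\Pi(J_0)+\Pi(J)+\sn{T}_L$ has dimension $2|J_0|+2|J|+|T|$. The set $X'$ is a biclique in both $L/C'$ and $N/C'$. So, in $N/C'$, the space $\Theta_\Delta(X')$ is the graph of an isomorphism and is spanned by the pairs indexed by $T$. Hence $J_0\cup(J-C')$ is a matching for $X'$ in $N/C'$, and there
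\[\alpha(X')\geq|J_0|+|J|+|T|-r(N)=\alpha(O,\Delta)\geq a.\]
This finishes the proof in this case.

\medskip
\noindent\emph{Step 3: many hidden discrepancies.}
We may now apply Lemma \ref{lem:cover} to $N$ and $O$, obtaining a partition $(E_i)$ of $Y$. Choose a basis $B_0$ of $N$ that maximizes $\sum_is_i(B_0)$. Let $P$ be the union of the parts with $s_i(B_0)>0$; there are at most $a$ of them. Since $\lambda_N(P)$ is the difference between the largest and smallest intersections of $P$ with a basis, Lemma \ref{lem:cover}(i) gives $\lambda_N(P)\leq3a$.

Let $N^\circ=N/(B_0\cap P)\del(P-B_0)$. By the choice of $B_0$, every basis of $N^\circ$ meets each remaining part $E_i$ in $k_i$ or $k_i+1$ elements. So $\lambda_{N^\circ}(E_i)\leq1$. When equality holds, extend $N^\circ|E_i$ by a basepoint $z_i$ that spans $\sn{E_i}\cap\sn{E(N^\circ)-E_i}$. Let $N_i$ be the component of this extension containing $z_i$, and let $E_i'=E(N_i)-z_i$. Both $\sigma$ and $\sigma'$ induce representations of $N_i$. Call $i$ \emph{active} if these are inequivalent, and let $A$ be the union of the active sets $E_i'$. The elements of $Y-P$ that lie in no $E_i'$ form a set $S_0$ with $\lambda_{N^\circ}(S_0)=0$.

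We claim that there is a set $S_1\subseteq Y-P$ with
\begin{equation}
\label{eq:claim}
\lambda_{N^\circ}(S_1)\leq3a\quad\text{and}\quad d(N^\circ\del(S_1\cup A))\leq a.
\end{equation}
For each remaining part, let $C_i$ be a basis of $E_i$ modulo the rest of $N^\circ$. Let $\widehat N=N^\circ/\bigcup_iC_i$. In $\widehat N$, each set $E_i-C_i$ consists of loops and copies of $z_i$. Apply Lemma \ref{lem:cover}(ii) to $(B_0\cap P)\cup\bigcup_iC_i$, obtaining $I$ and a set $S'$. Let $\widehat E=E_I\cap E(\widehat N)$. Each part has rank at most $1$ in $\widehat N$, and every basis of $\widehat N$ meets all but at most $a$ of the remaining parts indexed by $I$. Therefore $\lambda_{\widehat N}(\widehat E)\leq a$. By \eqref{eq:lambda}, the set $S''=\widehat E\cup(S'\cap E(\widehat N))$ satisfies $\lambda_{\widehat N}(S'')\leq3a$. Also $d(\widehat N\del S'')\leq a$.

Let $S_1$ consist of $S_0$ and all the parts that contain a nonloop of $\widehat N$ belonging to $S''$. Adding loops or parallel elements to $S''$ does not increase its connectivity, and each $C_i$ is skew to the complement of $E_i$. Hence $\lambda_{N^\circ}(S_1)\leq3a$. Moreover, $N^\circ\del(S_1\cup A)$ is obtained from a restriction of $\widehat N\del S''$ by making parallel connections with matroids $N_i$ that are not active and deleting the basepoints. So \eqref{eq:claim} follows from Lemma \ref{lem:distance}.

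Since $C'$ is skew to $Y$ and $\lambda_N(Y)\leq t$, Lemma \ref{lem:project} shows that $N^\circ$ has a large site $(C',X^\circ)$ with $X^\circ\subseteq X'$. Let $\rho$ refer to this site of $N^\circ$. Suppose $\rho(A)<h$, and take a small set $S_2\supseteq A$ with $\lambda_{N^\circ}(S_2)<h$. Let $S^*=P\cup S_1\cup S_2$. By \eqref{eq:lambda}, \eqref{eq:claim}, and Lemma \ref{lem:distance},
\[\lambda_N(S^*)\leq3a+h+6a\quad\text{and}\quad d(N\del S^*)\leq a+3a.\]
The set $X-S^*$ has large rank in $B$, so $S^*$ is small by \eqref{eq:biclique}. Then $\nu(N)\leq29a<D$, a contradiction.

Thus $\rho(A)\geq h$. As $\rho(E_i')\leq1$ for each $i$, submodularity gives $h$ active indices, say $1,\ldots,h$, such that $A'=E_1'\cup\cdots\cup E_h'$ has $\rho(A')=h$. Then $A'$ is tight. Let $(C'',X'')$ be a large sub-site given by Lemma \ref{lem:keep} for $N^\circ$ and $A'$. By Lemma \ref{lem:basepoint}, for each $j\leq h$, the representations are inequivalent on a $U_{2,4}$-minor of $N_j$ with ground set $Z_j\cup z_j$. Fix these minors, and let $Z=\bigcup_jZ_j$.

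Let $X^*$ be any large sub-biclique of $X''$. Apply Lemma \ref{lem:link} to $N^\circ$, $A'$, and $(C'',X^*)$, and reduce each $E_j'$ to $Z_j$. We obtain a minor $N^*$ of $M/(C_0\cup C'')$ on $X^*\cup Z$ with the following structure:
\begin{itemize}
\item $X^*$ is a biclique whose span contains the independent points $z_1,\ldots,z_h$;
\item $r(N^*)=r(X^*)+h$; and
\item each $Z_j$ consists of three further points on a line through $z_j$, and the cross ratio of $Z_j\cup z_j$ is different in $\sigma$ and $\sigma'$.
\end{itemize}

We record two properties of a restriction $\widetilde N$ of $N^*$ to $X^*$ and $h'$ of the sets $Z_j$.
\begin{itemize}
\item[(a)] If a set $\widetilde S$ avoids $X^*$ and meets $h''$ of the sets $Z_j$, then $\lambda_{\widetilde N}(\widetilde S)\geq h''$.
\item[(b)] $d(\widetilde N)\geq h'/2$.
\end{itemize}
For (a), choose an element of $\widetilde S$ in each such $Z_j$, and contract a different element of $Z_j$. The chosen elements become parallel to the independent points $z_j$. For (b), note that $\widetilde N\del X^*$ and $\widetilde N/X^*$ are both direct sums with summands $Z_j$. A scaling that made the representations agree on $Z_j$ in both of these minors would match the two positions of $z_j$, contrary to the choice of $Z_j$. So (b) follows from Lemma \ref{lem:distance}(i).

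\medskip
\noindent\emph{Step 4: exposing the discrepancies.}
Partition $Z$ into transversals $A_1,A_2,A_3$ of the sets $Z_j$. The sets $A_1\cup A_2$ and $A_1\cup A_3$ are independent in $N^*$, and hence in $M$. They avoid $X''$, so by \eqref{eq:spanned} they are tight in $M$, with $\lambda_M=2h$, for every large site of $M$ whose biclique lies in $X''$.

The rank of $X''$ in $M/(C_0\cup C'')$ exceeds its rank in $B$ by at most $\lambda_N(P)$. By Lemma \ref{lem:lift}, a large sub-biclique of $X''$ forms a site of $M$ with $C_0\cup C''$. Two applications of Lemma \ref{lem:keep} now give a large site $(C^*,X^*)$, with $C^*\subseteq C_0\cup C''$ and $X^*\subseteq X''$, such that $M^\circ=M/C^*$ satisfies
\[\kappa_{M^\circ}(A_1\cup A_2,X^*)=\kappa_{M^\circ}(A_1\cup A_3,X^*)=2h.\]
Let $a'=\alpha(X^*)$ in $M^\circ$. We will show that $a'\geq a$. Apply Lemma \ref{lem:cover} to $M^\circ$ with $O=X^*$ and with $a'$ in place of $a$. From here on, $E_i$ denotes the parts of this new partition.

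Let $A^*$ be $A_1\cup A_2$ or $A_1\cup A_3$. By Lemma \ref{lem:link}, $M^\circ$ has two bases that, outside $X^*$, agree except that one contains $A^*$ and the other avoids it. By Lemma \ref{lem:cover}(i),
\begin{equation}
\label{eq:spread}
\sum_i(|A^*\cap E_i|-1)^+\leq2a'.
\end{equation}

The minor $N^*$ for this choice of $X^*$ is a spanning restriction of $M^\circ/C^\dagger$ for some independent set $C^\dagger$. Let $I$ and $S$ now be given by Lemma \ref{lem:cover}(ii) for $C^\dagger$. Each of $A_1$ and $A_2$, together with $C^\dagger$ and a spanning tree of $X^*$, forms a basis of $M^\circ$. So each of them meets all but at most $a'$ of the parts indexed by $I$. By \eqref{eq:spread}, at most $2a'$ parts meet both. Thus $|I|\leq4a'$.

By \eqref{eq:spread} again, $E_I$ contains at most $6a'$ elements of each choice of $A^*$. It therefore meets at most $12a'$ of the sets $Z_j$. By (a), the set $S$ meets at most $2a'$ of the others. By (b), applied to those that remain, $(h-14a')/2\leq a'$. Hence $a'\geq h/16=a$.
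\end{proof}

\section{Fields of Representation}
\label{sec:proofs}

In this section, we combine the preceding results to prove the three main theorems. We keep the notation $Q$, $\K_0$, and $\phi$ from Section \ref{sec:spanning}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In case (1), all circuits and cocircuits of $M$ have at least $k$ elements, and both $M$ and $M^*$ are vertically $(k-1)$-connected. By Lemma \ref{lem:girth}, if $k$ is large, then one of them has a large clique minor. The conclusion is preserved by taking orthogonal complements, so it suffices to treat case (2). We may assume that $M$ is simple, since parallel columns can be scaled to be equal. The $M(K_n)$-minor gives a site of order $\lfloor n/2\rfloor$.

Let $\sigma$ be the given representation, and let $\sigma'=\phi(\sigma)$, which also represents $M$. Take $a$ and $m$ from Lemma \ref{lem:gadgets}, and let $t=60a$. In standard form on a spanning biclique of a minor, $\sigma$ and $\sigma'$ represent an element by multiples of $x_e$ and $\phi(x_e)$. So Theorem \ref{thm:distant} and Lemma \ref{lem:gadgets} show that $d(M)<t$ when $k$ and $n$ are large. Thus $\dim(V+\phi(V)\Delta)\leq r(M)+t$ for some scaling $\Delta$. Multiply each column $e$ by a solution of $\mu^{Q-1}=\Delta_e$. After this scaling,
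\begin{equation}
\label{eq:close}
\dim(V+\phi(V))\leq r(M)+t.
\end{equation}

Take $c$ from Lemma \ref{lem:orbit} with $b=\ell^{5t}$, and let $s=c+1$. We claim that $\delta_s(V)\leq c$. By \eqref{eq:close}, we have $\delta_s(V)\leq2st$. Add a basis $\Gamma$ of the sum of the kernels to the joint lift of $\sigma,\phi(\sigma),\ldots,\phi^s(\sigma)$. This gives a $2st$-lift $L$ of $M$.

Let $Y\supseteq\Gamma$ be tight, and put $Y_0=Y-\Gamma$. By Lemmas \ref{lem:keep} and \ref{lem:link}, there are an independent set $J$ and a set $X$, both avoiding $Y$, such that $J$ is skew to $Y$ in $L$ and $X$ is a biclique of $L/J$ that spans $E(L)-(Y\cup J)$. The order of $X$ is as large as we wish, provided that $n$ is large.

Let $N=(M/J)|(X\cup Y_0)$, and let $V_N$ be its row space. The set $X\cup Y_0$ spans $L/J$, and $J$ is skew to $\Gamma$. Hence $\delta_s(V_N)=\delta_s(V)$. Since $\sn{Y}_L$ contains the kernels, $J$ is skew to $Y_0$ in $M$, and $\lambda_M(Y_0)\leq2st$. The first fact shows that $N|Y_0$ is simple. If $k>2st$, then the second shows that $E(M)-Y_0$ spans $M$, so $X$ spans $N$. By Lemma \ref{lem:project}, $N$ has a spanning biclique of large order. By \eqref{eq:close} and Lemma \ref{lem:distance}(i), Lemma \ref{lem:orbit} applies to $V_N$. Let $F$ be the flat that it provides, and let $E'=(X-F)\cup Y_0$.

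By Theorem \ref{thm:density}, $|E'\cap F|\leq\ell^{5t}$, so $\delta_s(V_N|E')\leq c$. The set $F\cap X$ has rank at most $5t+2st$ in $L/J$, so it contains no cocircuit of the biclique $X$. Thus $E'$ spans $L/J$, and $\delta_s(V_N|E')=\delta_s(V_N)$. This proves the claim.

The numbers $\delta_0(V),\ldots,\delta_{c+1}(V)$ are nondecreasing and at most $c$. So there is an index $j\leq c$ with $V_j^+=V_{j+1}^+$ and $V_j^-=V_{j+1}^-$. Both of these spaces are then invariant under $\phi$. Their reduced row echelon bases are fixed by $\phi$, and therefore have entries in $\GF(Q)$. Take $V^+=V_j^+$ and $V^-=V_j^-$.
\end{proof}

The other two theorems follow from a count of the possible subdeterminants. Let $V^-\subseteq V\subseteq V^+$ be as in Theorem \ref{thm:structure}. Choose a basis of $V^-$ over $\GF(Q)$, and extend it to a basis of $V^+$ by the rows of a matrix $A_1$ over $\GF(Q)$. Then $V$ has a basis consisting of the basis of $V^-$ and the rows of $\Xi A_1$, where $\Xi$ is a matrix with at most $c$ rows and at most $c$ columns. Let $A(\Xi)$ be the resulting representation of $M$.

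By the Cauchy--Binet formula, each maximal subdeterminant of $A(\Xi)$ is a $\GF(Q)$-linear combination of the maximal subdeterminants of $\Xi$. Regarded as polynomials in the entries of $\Xi$, they therefore come from a finite list that depends only on $c$ and $Q$. The \emph{type} of the representation records the following:
\begin{itemize}
\item the dimensions of $\Xi$;
\item the sets $\mathcal{P}_1$ and $\mathcal{P}_0$ of polynomials that occur at bases and at nonbases of $M$, respectively; and
\item the set $\mathcal{R}$ of rational functions that give the cross ratios.
\end{itemize}
There are only finitely many types. A \emph{solution} of a type is a matrix $\Xi'$, over an extension of $\GF(Q)$, at which every member of $\mathcal{P}_0$ vanishes and no member of $\mathcal{P}_1$ does. For each solution $\Xi'$, the matrix $A(\Xi')$ represents $M$, and its cross ratios are the values of $\mathcal{R}$ at $\Xi'$.

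\begin{proof}[Proof of Theorem \ref{thm:field}]
The free spike $\Lambda_\ell$ is self-dual and is a restriction of $T(M(K_{\ell+2}))$. So, if $M$ has none of the minors listed in (1), then $M,M^*\in\cE(\ell+2)$. In both parts, then, we may assume that Theorem \ref{thm:structure} applies with $\ell+2$ in place of $\ell$. By the Nullstellensatz, a type that has a solution has one over a finite extension of $\GF(Q)$. Let $\F$ contain one such extension for each type that has a solution. Then $M$ is $\F$-representable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whittle}]
We first check that every $\GF(q)$-representable matroid is in $\cE(q+2)$. The line $U_{2,q+2}$ is not $\GF(q)$-representable. The matroid $T(M(K_{q+2}))$ contains the free extension of $M(K_{q+1})$. A representation of that extension would give $q+1$ elements of $\GF(q)$ with no zero sum over a nonempty proper subset. This is impossible, since two of the first $q+1$ partial sums, starting with the empty one, are equal. So Theorem \ref{thm:structure} applies to $M$.

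Let $\mathcal{T}(M)$ be the set of types that arise from representations of $M$ over algebraically closed fields of characteristic $p$, and let $\K$ be any field of characteristic $p$. We claim that $M$ is $\K$-representable if and only if some type in $\mathcal{T}(M)$ has a solution over the algebraic closure of $\K$ at which all of its functions $\mathcal{R}$ take values in $\K$. Necessity holds because scaling columns does not change cross ratios. Sufficiency follows from Lemma \ref{lem:cross}. Thus the class of fields in question depends only on $\mathcal{T}(M)$, for which there are finitely many possibilities.
\end{proof}

\end{document}
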